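\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Rem}[equation]{Remark}

\newenvironment{Proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\flushright
$\Box$\end{trivlist}}

\newcommand{\ot}{\otimes}
\renewcommand{\k}{\Bbbk}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\ol}{\overline}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GK}{GKdim}

\title[Polynomial identities in positive characteristic]
{Polynomial identities for noncommutative surfaces and filtered deformations in positive characteristic}
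\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that a noncommutative projective surface over an algebraic extension of a finite field satisfies a polynomial identity whenever it has a prime divisor. Over these fields, this is Artin's conjecture for surfaces with such a divisor. The proof rests on a lower bound for the kernel of a commutator map, to which commutators with $p$th powers contribute the terms of the harmonic series. The same bound gives a positive answer to Etingof's question on filtered deformations in characteristic $p$, in every dimension, for algebras with a PI subalgebra of codimension one and for algebras with a torus action of complexity at most two.
\end{abstract}

\maketitle

\section{Introduction}

Artin and Stafford \cite{AS} described the graded domains of quadratic growth, that is, the noncommutative projective curves. Artin \cite{Artin} then proposed a birational classification of noncommutative projective surfaces; see also the survey \cite{SVdB}. His conjecture is that the function skew field of such a surface is finite over its center or belongs to a short list of quantum rational and quantum ruled examples. Over the algebraic closure of a finite field, every division ring on the list is finite over its center. Read over such a field, the conjecture thus predicts that every noncommutative surface satisfies a polynomial identity (is PI). Etingof \cite{Etingof} asked a related question in all dimensions: in characteristic $p$, is a filtered algebra PI whenever its associated graded algebra is a finitely generated commutative domain?

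Both predictions are hard to reach, since one must produce central elements from little more than a bound on growth. For regular algebras of dimension three, the first follows from work of Artin, Tate, and Van den Bergh \cite{ATV}. Brown and Zhang \cite{BZ} proved that iterated Hopf Ore extensions in characteristic $p$ are PI. The closest earlier result that we know is due to Bell \cite{Bell}, who answered Etingof's question in Krull dimension two. In terms of the Rees ring, his theorem concerns surfaces with a central element that cuts out a commutative domain.

We begin in Section~\ref{sec:valuations} with graded valuations and Jacobson's identity for $p$th powers. This identity can be expressed through the explicit comparison map from the bar resolution to the Koszul resolution, for which see Witherspoon and Zhou \cite{WZ}. In Section~\ref{sec:kernel} we prove our main estimate (Proposition~\ref{prop:kernel}), on the kernel of the differential in a two-term Koszul complex. We deduce that, in the presence of a suitable valuation, a centralizer of codimension at most one has finite index (Theorem~\ref{thm:centralizer}), and that a commutative subfield of codimension one forces a polynomial identity (Theorem~\ref{thm:main}).

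We then show that a surface over an algebraic extension of $\F_p$ is PI as soon as it has a prime divisor (Theorem~\ref{thm:surfaces}). The divisor need not be ample or be cut out by an element, and the surface need not be noetherian or a deformation of a commutative one. Finally, we answer Etingof's question for algebras of dimension $N$ that have a PI subalgebra of dimension $N-1$ (Theorem~\ref{thm:filtered}) or a grading of rank $N-2$ (Theorem~\ref{thm:torus}). The first of these results includes Bell's theorem, with a new proof. The second covers every graded example of dimension three.

We do not settle either problem in full. We do not prove that every surface has a prime divisor, and we leave Etingof's question open in dimension three and higher for algebras with none of the structures above.

Throughout, $\k$ is a field of characteristic $p>0$, and algebras are associative $\k$-algebras with unity. Dimensions and transcendence degrees are over $\k$ unless otherwise indicated. We use Posner's Theorem \cite[13.6.5]{MR} in the following form: the quotient division ring of a PI domain is finite dimensional over its center, which is the field of fractions of the center of the domain.

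\section{Graded valuations and commutators with $p$th powers}\label{sec:valuations}

The Koszul resolution of the polynomial ring $\k[y]$ has one differential, namely multiplication by $y\ot 1-1\ot y$. In degree one, the comparison map obtained from its contracting homotopy sends $y^n$ to the difference quotient
$$
\partial(y^n)=\sum_{i=1}^{n}y^{n-i}\ot y^{i-1};
$$
see \cite[Section 3]{WZ} and \cite{CM}. The chain map condition reads
$$
y^n\ot 1-1\ot y^n=\partial(y^n)\,(y\ot 1-1\ot y).
$$
If $q$ is a power of $p$, then $\partial(y^q)=(y\ot 1-1\ot y)^{q-1}$. Letting both sides act on a bimodule, we obtain Jacobson's classical identity
\begin{equation}\label{eq:jacobson}
[y^q,x]=(\ad y)^q(x)
\end{equation}
for elements $x,y$ of any algebra.

Let us fix notation. Let $N$ be a positive integer. Let $R=\bigoplus_{n\geq 0}R_n$ be a graded domain that is generated over $R_0=\k$ by a nonzero finite dimensional space $R_1$, and assume that
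\begin{equation}\label{eq:growth}
\dim R_{n+1}-\dim R_n=O(n^{N-1}).
\end{equation}
Then $\dim R_n=O(n^N)$. Conversely, (\ref{eq:growth}) holds if $\dim R_n=O(n^N)$ and the Hilbert series of $R$ is rational, since $\dim R_n$ is then eventually a nondecreasing quasi-polynomial.

Since $R$ has polynomial growth, its nonzero homogeneous elements form an Ore set on both sides. Let $Q=\bigoplus_{n\in\Z}Q_n$ be the graded quotient ring, let $D=Q_0$ be the \emph{function skew field} of $R$, and let $Z$ be the center of $D$. Choose $0\neq g\in R_1$, and set $\tau(d)=gdg^{-1}$ for $d\in D$. Then $Q=D[g^{\pm1};\tau]$.

\begin{Lem}\label{lem:generation}
For some $n_0\geq1$, the space $g^{-n_0}R_{n_0}$ generates $D$ as a division ring.
\end{Lem}

\begin{Proof}
Let $V=R_1g^{-1}$, which contains $1$, and let
$$
U_n=R_ng^{-n}=V\tau(V)\cdots\tau^{n-1}(V).
$$
By polynomial growth there is an $n\geq 1$ with $\dim U_{n+1}<2\dim U_n$. Let $D'$ be the division ring generated by $U_n$, equivalently by $V,\ldots,\tau^{n-1}(V)$.

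If some $v\in\tau^n(V)$ were not in $D'$, then $U_{n+1}$ would contain the direct sum $U_n\oplus U_nv$. If some $v\in V$ were not in $\tau(D')$, then $U_{n+1}$ would contain $\tau(U_n)\oplus v\tau(U_n)$. Both are impossible, so $\tau(D')=D'$. Thus $D'[g^{\pm1};\tau]$ is a graded division ring containing $R$, and $D'=D$. Now apply $\tau^{-n}$ to $U_n$.
\end{Proof}

A \emph{graded valuation} on $R$ assigns an integer $\nu(a)$ to each nonzero homogeneous element $a$, with $\nu(0)=\infty$, in such a way that $\nu(\k^\times)=0$, that $\nu(ab)=\nu(a)+\nu(b)$, and that $\nu(a+b)\geq\min\{\nu(a),\nu(b)\}$ when $a$ and $b$ have the same degree. It extends uniquely to $Q$. Set
$$
F^jQ_n=\{a\in Q_n\mid \nu(a)\geq j\},\qquad F^jR_n=R_n\cap F^jQ_n .
$$
The associated graded rings $\gr R\subseteq\gr Q$ are $\Z^2$-graded domains. The image of a nonzero homogeneous element $a$ is its \emph{symbol} $\ol a$. Elements with linearly independent symbols are linearly independent, and $\gr R_n$ has the same dimension as $R_n$. The domain $\gr R$ has polynomial growth, so it has a quotient division ring $\cK$, and $\cK$ contains $\gr Q$.

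We call $\nu$ \emph{admissible} if the center of $\gr R$ has transcendence degree at least $N+1$. For the rest of this section and in the next two, we assume that $R$ has an admissible valuation $\nu$. The center of $\gr R$ is $\Z^2$-graded. Hence, after taking powers, we may choose $e\geq1$ and
$$
h_0,\ldots,h_N\in R_e
$$
whose symbols are central and algebraically independent. Let $P=\k[\ol h_0,\ldots,\ol h_N]$, and let $L\subseteq\cK$ be its field of fractions.

\begin{Lem}\label{lem:denominators}
\begin{itemize}
\item[(i)] For finitely many homogeneous elements $c$ of $Q$, there is a nonzero homogeneous $f\in R$ such that $\ol f\in P$ and each $fc$ is in $R$.
\item[(ii)] Every symbol in $\gr Q$ is algebraic over $L$.
\end{itemize}
\end{Lem}

\begin{Proof}
Let $a\in R$ be a nonzero homogeneous element of positive degree. If $\ol a$ were transcendental over $L$, then $\gr R$ would contain a graded polynomial ring in $N+2$ variables, whereas $\dim R_n=O(n^N)$. So there is a $\Z^2$-homogeneous relation $\sum_i p_i\ol a^{\,i}=0$ with $p_i\in P$. As $\gr R$ is a domain, we may assume that $p_0\neq0$. Then $p_0=\ol{ba}$ for any $b\in R$ whose symbol is $-\sum_{i\geq1}p_i\ol a^{\,i-1}$.

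For (i), take $a$ to be a common left denominator and set $f=ba$. For (ii), note that $\ol c=\ol f^{\,-1}\,\ol{fc}$.
\end{Proof}

\begin{Lem}\label{lem:frobenius}
Let $q$ be a power of $p$, and let $z$ be a product of $q$th powers of homogeneous elements of $R$ with central symbols. Then
$$
\nu([z,x])\geq\nu(z)+\nu(x)+q
$$
for every homogeneous $x\in Q$.
\end{Lem}

\begin{Proof}
If $\ol y$ is central in $\gr R$, then it is central in $\gr Q$, so that $\ad y$ raises valuations by at least $\nu(y)+1$. The statement for $z=y^q$ follows from (\ref{eq:jacobson}), and the general case follows from the Leibniz rule.
\end{Proof}

\section{Kernels of commutator maps}\label{sec:kernel}

Let $x$ be a nonzero element of $D$, let $C$ be its centralizer in $D$, and let
$$
Y_n=\{r\in R_n\mid xr=rx\}.
$$
The Koszul resolution of a polynomial ring in $x$ gives rise to the two-term complex $\ad x:Q\rightarrow Q$. We shall clear denominators in this complex and compare the sizes of its two terms.

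We say that $x$ has a \emph{large centralizer} if $C$ contains elements $c_1,\ldots,c_{N-1}$ whose symbols commute and are algebraically independent over $\k$.

\begin{Prop}\label{prop:kernel}
If $x$ has a large centralizer, then
$$
\limsup_{n\rightarrow\infty}\ \frac{\dim Y_n}{n^{N-1}}=\infty .
$$
\end{Prop}

\begin{Proof}
\textbf{Step (i).} We first bound the number of elements that nearly commute with $x$. Write $x=a^{-1}a'=b\,b'^{-1}$ with $a,a',b,b'$ homogeneous in $R$. Let $w=a'b'=ab$. Let $s$ be the degree of $w$, and let
$$
\beta=\nu(w)=\nu(a)+\nu(x)+\nu(b').
$$
Define
$$
u:R_n\rightarrow R_{n+s},\qquad u(r)=a'rb'-arb=a\,[x,r]\,b' .
$$
The kernel of $u$ is $Y_n$, and $\nu(u(r))\geq\nu(r)+\beta$ for all $r$. For $j\in\Z$, set
$$
X_j=\{r\in R_n\mid \nu(u(r))\geq j+\beta\}.
$$
Then $F^jR_n\subseteq X_j$ and $\dim X_j\leq\dim Y_n+\dim F^{j+\beta}R_{n+s}$. Multiplication by $w$ embeds $R_n/F^jR_n$ in $R_{n+s}/F^{j+\beta}R_{n+s}$, and so
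$$
\dim F^{j+\beta}R_{n+s}-\dim F^jR_n\leq\dim R_{n+s}-\dim R_n .
$$
We conclude that for all $j$,
\begin{equation}\label{eq:upper}
\dim (X_j/F^jR_n)\ \leq\ \Delta_n:=\dim Y_n+\dim R_{n+s}-\dim R_n .
\end{equation}

\medskip

\textbf{Step (ii).} We next construct many elements that nearly commute with $x$. By Lemma~\ref{lem:denominators}(ii), the field $L'=L(\ol c_1,\ldots,\ol c_{N-1})$ is finite over $L$, so it has transcendence degree $N+1$. After renumbering the $h_i$, we may assume that
$$
\ol c_1,\ \ldots,\ \ol c_{N-1},\ \ol h_0,\ \ol h_1
$$
is a transcendence basis of $L'$. Let $\kappa$ be the degree of $L'$ over the field generated by this basis.

Let $q\geq1$ be a power of $p$, and let $L_q=\k(\ol h_0^{\,q},\ldots,\ol h_N^{\,q})$. Then
$$
[L':L_q]\geq q^{N+1}\qquad\mbox{and}\qquad [L':L_q(\ol c_1,\ldots,\ol c_{N-1})]\leq\kappa q^2 .
$$
Therefore $L_q(\ol c_1,\ldots,\ol c_{N-1})$ has degree at least $q^{N-1}/\kappa$ over $L_q$. It is spanned over $L_q$ by monomials in the $\ol c_i$. Hence there is a finite set $\cC_q\subseteq C$ of monomials in the $c_i$, of cardinality at least $q^{N-1}/\kappa$, whose symbols are linearly independent over $L_q$.

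By Lemma~\ref{lem:denominators}(i), there is an $f\in R$, depending on $q$, with $\ol f\in P$ and $f\,\cC_q\subseteq R$. The degree of $f$ is $ed$ for some integer $d$. For a large multiple $n$ of $qe$, let $\cB_q\subseteq R_n$ be the set of elements
$$
r=h_0^{qi_0}\cdots h_N^{qi_N}f^q\,c,\qquad c\in\cC_q,\quad i_0+\cdots+i_N=\frac{n}{qe}-d,
$$
where the $i_0,\ldots,i_N$ are nonnegative integers. Their symbols are linearly independent over $\k$. Writing $r=zc$, we have $[x,r]=[x,z]c$, so Lemma~\ref{lem:frobenius} gives
\begin{equation}\label{eq:gain}
\nu(u(r))\geq\nu(r)+\beta+q\qquad\mbox{for all } r\in\cB_q .
\end{equation}
Set
$$
\gamma=\frac{1}{2\kappa\, e^N N!},\qquad B=1+\max_i|\nu(h_i)| .
$$
These constants do not depend on $q$. For each fixed $q$ and all sufficiently large multiples $n$ of $qe$, we have
\begin{equation}\label{eq:lower}
|\cB_q|=|\cC_q|\binom{\frac{n}{qe}-d+N}{N}\geq\frac{\gamma\, n^N}{q},
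\qquad\mbox{and}\qquad |\nu(r)|\leq Bn\ \mbox{ for all } r\in\cB_q .
\end{equation}

\medskip

\textbf{Step (iii).} We now compare the two counts. For $m\geq1$, let $q(m)$ be the least power of $p$ that is at least $m$, so that $q(m)<pm$. Fix a positive integer $M$. Let $n$ be a multiple of $e\,q(M)$ that is large enough for (\ref{eq:lower}) to hold for all $q\leq q(M)$.

Fix $j\in\Z$. For each $m$ with $1\leq m\leq M$, take the elements of $\cB_{q(m)}$ of valuation $j-m$. By (\ref{eq:gain}), they lie in $X_j$. Those belonging to the same $m$ have linearly independent symbols, those belonging to different $m$ have different valuations, and all have valuation less than $j$. So together they are linearly independent modulo $F^jR_n$. By (\ref{eq:upper}),
$$
\sum_{m=1}^{M}\big|\{r\in\cB_{q(m)}\mid \nu(r)=j-m\}\big|\ \leq\ \Delta_n .
$$
Summing over $-Bn\leq j\leq Bn+M$ and applying (\ref{eq:lower}), we obtain
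$$
\frac{\gamma\, n^N}{p}\sum_{m=1}^{M}\frac1m\ \leq\ \sum_{m=1}^{M}|\cB_{q(m)}|\ \leq\ (2Bn+M+1)\,\Delta_n .
$$
Letting $n$ tend to infinity through multiples of $e\,q(M)$, we find that
$$
\limsup_{n\rightarrow\infty}\ \frac{\Delta_n}{n^{N-1}}\ \geq\ \frac{\gamma}{2pB}\sum_{m=1}^{M}\frac1m .
$$
Since $M$ is arbitrary, the left side is infinite. By (\ref{eq:growth}), the difference $\Delta_n-\dim Y_n$ is $O(n^{N-1})$, and the result follows.
\end{Proof}

\section{Centralizers and polynomial identities}\label{sec:centralizers}

We turn Proposition~\ref{prop:kernel} into a finiteness statement by a growth argument of a familiar kind (cf.\ Bell and Small \cite{BS}).

\begin{Thm}\label{thm:centralizer}
Let $R$ satisfy (\ref{eq:growth}) and have an admissible valuation. Let $x$ be a nonzero element of $D$ with a large centralizer $C$. Then
\begin{itemize}
\item[(i)] $x$ commutes with a nonzero homogeneous element of $R$ of positive degree;
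\item[(ii)] $D$ is finite dimensional as a right vector space over $C$;
\item[(iii)] $x$ is algebraic over the center $Z$ of $D$.
\end{itemize}
\end{Thm}

\begin{Proof}
(i). This is immediate from Proposition~\ref{prop:kernel}.

(ii). Suppose that $D$ is infinite dimensional over $C$. Let $n\geq1$ and $0\neq r\in Y_n$. Then $Y_n\subseteq rC$. With $n_0$ as in Lemma~\ref{lem:generation}, consider the finite dimensional right $C$-vector spaces
$$
W_i=R_{in_0}\,r\,C\subseteq Q_{in_0+n}.
$$
We have $W_{i+1}=R_{n_0}W_i\supseteq g^{n_0}W_i$.

Suppose that equality holds for some $i$. Then $W_i$ is stable under left multiplication by $g^{-n_0}R_{n_0}$. The elements of $D$ that stabilize $W_i$ form a division ring, because $W_i$ is finite dimensional over $C$. So $DW_i=W_i$, and $W_i=Q_{in_0+n}$. This is impossible, since $Q_{in_0+n}$ is isomorphic to $D$ as a right $C$-vector space.

The dimensions of the $W_i$ over $C$ therefore increase strictly. Hence there are $v_0,\ldots,v_n\in R_{nn_0}$ such that the elements $v_ir$ are right linearly independent over $C$. The sum $\sum_i v_iY_n$ is direct, and so
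$$
(n+1)\dim Y_n\leq\dim R_{n(n_0+1)}=O(n^N).
$$
This contradicts Proposition~\ref{prop:kernel}.

(iii). The algebra $D\ot_Z D^{op}$ is simple, so it acts faithfully on $D$. If the powers of $x$ were linearly independent over $Z$, then the maps $d\mapsto dx^i$ would be left linearly independent over $D$. These maps lie in $\End_C(D)$, which has finite left dimension over $D$ by (ii).
\end{Proof}

\begin{Thm}\label{thm:main}
Let $R$ satisfy (\ref{eq:growth}) and have an admissible valuation. Suppose that $D$ contains commuting elements $x_1,\ldots,x_{N-1}$ with algebraically independent symbols. Then
\begin{itemize}
\item[(i)] $Z$ contains elements $z_1,\ldots,z_N$ with algebraically independent symbols;
\item[(ii)] $D$ is finite dimensional over $\k(z_1,\ldots,z_N)$;
\item[(iii)] $R$ is PI.
\end{itemize}
If $N\leq2$, such elements $x_i$ always exist.
\end{Thm}

\begin{Proof}
For the last statement, take $x_1=h_1h_0^{-1}$ when $N=2$.

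(i). Let $Z'\subseteq\cK$ be the field generated by the symbols of the elements of $Z$. It commutes with all symbols of elements of $D$. If a nonzero $x\in D$ is algebraic over $Z$, then $\ol x$ is algebraic over $Z'$, as we see by keeping the terms of least valuation in a polynomial relation.

Each $x_i$ has a large centralizer, so each $\ol x_i$ is algebraic over $Z'$ by Theorem~\ref{thm:centralizer}. Thus $Z'$ has transcendence degree at least $N-1$, and $Z$ contains $N-1$ elements with algebraically independent symbols. It follows that \emph{every} nonzero element of $D$ has a large centralizer, and is therefore algebraic over $Z$. Applying this to the elements $h_ih_0^{-1}$ for $1\leq i\leq N$, we find that $Z'$ has transcendence degree at least $N$.

(ii). The $z_i$ are algebraically independent because their symbols are. By Theorem~\ref{thm:centralizer}(i), each $z_i$ commutes with a nonzero homogeneous element of some degree $n_i>0$. Being central in $D$, it commutes with $Q_n$ whenever $n_i$ divides $n$. Choose a positive common multiple $n$ of the $n_i$ and a nonzero $f\in R_n$ with $fz_i\in R$ for all $i$. Since $f$ commutes with the $z_i$, we have $z^Jf^m\in R_{mn}$ for every monomial $z^J$ of total degree at most $m$.

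Let $d_1,\ldots,d_l\in D$ be linearly independent over $\k(z_1,\ldots,z_N)$. Choose a nonzero homogeneous $b\in R$ with $bd_i\in R$ for all $i$. The elements $bd_iz^Jf^m$ are linearly independent over $\k$, so
$$
l\binom{m+N}{N}\leq\dim R_{mn+\deg b}.
$$
Fix a constant $\lambda$ with $\dim R_m\leq\lambda m^N$ for all $m\geq1$. Letting $m$ tend to infinity, we obtain $l\leq\lambda\, n^N N!$.

(iii). The automorphism $\tau^n$ fixes $\k(z_1,\ldots,z_N)$, over which $Z$ is finite. So some power of $\tau$ is the identity on $Z$, and that power is inner by the Skolem--Noether Theorem. Hence there is a homogeneous unit $\zeta\in Q$ of positive degree that centralizes $D$. The ring $Q$ is a free module of finite rank over the commutative subring $Z[\zeta^{\pm1}]$, and so it is PI.
\end{Proof}

\begin{Rem}\label{rem:limits}
{\em The growth condition cannot be dropped. The algebra generated by $x$, $y$ and a central element $z$, with relation $xy=(1+z)yx$, is not PI. Its $z$-adic associated graded algebra is a polynomial ring in three variables, and it contains the commutative subalgebra $\k[x,z]$, but its Gelfand--Kirillov dimension is four.

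The restriction on the codimension is where our method stops. For a centralizer of codimension $k$, the harmonic series in Step (iii) of Proposition~\ref{prop:kernel} is replaced by $\sum_m m^{-k}$, which converges for $k\geq2$.}
\end{Rem}

\section{Noncommutative surfaces over finite fields}\label{sec:surfaces}

We now take $N=2$, and no longer assume that a valuation is given. By a \emph{prime divisor} of $R$ we mean a surjective valuation $\nu:D^\times\rightarrow\Z$, trivial on $\k$, such that
\begin{itemize}
\item the residue ring $E$ of $\nu$ is a finitely generated field of transcendence degree one over $\k$, and
\item $\nu$ is invariant under some positive power of $\tau$.
\end{itemize}
The first condition is the usual one for a prime divisor of a function skew field (cf.\ \cite{Artin}). The second does not depend on the choice of $g$, since valuations are invariant under inner automorphisms. It holds for the restriction of any graded valuation of $R$. It also holds if $D$ has only finitely many valuations satisfying the first condition.

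\begin{Thm}\label{thm:surfaces}
Let $\k$ be an algebraic extension of $\F_p$. Let $R$ be a graded domain that is generated over $R_0=\k$ by a finite dimensional space $R_1$, with $\dim R_{n+1}-\dim R_n=O(n)$. If $R$ has a prime divisor, then $R$ is PI, and its function skew field is finite dimensional over a central function field in two variables.
\end{Thm}

\begin{Proof}
A Veronese subring of $R$ satisfies the same growth condition and has the same function skew field. The ring $Q$ is a free module of finite rank over the corresponding Veronese subring of $Q$. We may therefore assume that $\nu$ is invariant under $\tau$. Then $\nu(dg^n)=\nu(d)$ defines a graded valuation on $Q$. By Theorem~\ref{thm:main}, it suffices to show that this valuation is admissible.

The component of $\gr Q$ of degree $(0,0)$ is $E$. Conjugation by any symbol restricts to a $\k$-automorphism $\sigma$ of $E$, and we claim that $\sigma$ has finite order. Choose finitely many generators of $E$ over $\k$. Their images under $\sigma^{\pm1}$ are rational expressions in the generators, with coefficients in some finite subfield of $\k$. Over that subfield they generate a $\sigma$-stable function field in one variable. A function field in one variable over a finite field has a finite automorphism group, which proves the claim.

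Since $\nu$ is nontrivial on $D$, some $R_n$ contains two nonzero elements with different valuations. Replacing them by a common power, we obtain symbols $\rho_0,\rho_1\in\gr R_n$, for a new value of $n$, that centralize $E$ and have different valuations. Then
$$
\rho_0\rho_1=\mu\,\rho_1\rho_0\qquad\mbox{for some }\mu\in E^\times .
$$
We reorder words, with scalars in $E$ (cf.\ the twisting principle of \cite[Section 4]{WZ}). A word with $i$ letters $\rho_0$ and $m-i$ letters $\rho_1$ is equal to $\mu^j\rho_1^{m-i}\rho_0^i$, where $j$ is the number of pairs of letters in which a $\rho_0$ stands to the left of a $\rho_1$. Every $j$ from $0$ to $i(m-i)$ occurs, and different values of $i$ give different valuations. If $\mu$ were transcendental over $\k$, it would follow that
$$
\dim R_{mn}\geq\sum_{i=0}^{m}i(m-i)=\frac{m^3-m}{6},
$$
whereas $\dim R_{mn}=O(m^2)$. So $\mu$ is algebraic over $\F_p$, that is, it is a root of unity. Passing to powers once more, we may assume that $\rho_0$ and $\rho_1$ commute.

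The degrees of $\rho_0$ and $\rho_1$ generate a subgroup of finite index in $\Z^2$. Hence $E[\rho_0^{\pm1},\rho_1^{\pm1}]$ is a commutative Laurent polynomial ring, over which $\gr Q$ is free of finite rank. In particular $\gr R$ is PI, and $\cK$ contains a field of transcendence degree three. By Posner's Theorem, the center of $\gr R$ has transcendence degree at least three. Thus $\nu$ is admissible.
\end{Proof}

The following special case requires no reference to valuations.

\begin{Cor}\label{cor:normal}
Let $\k=\ol{\F}_p$, and let $R$ be a connected graded domain, finitely generated in degree one, with rational Hilbert series and $\GK R=3$. If $R$ has a homogeneous normal element $\Omega$ of positive degree such that $R/\Omega R$ is a domain, then $R$ is PI.
\end{Cor}

\begin{Proof}
Condition (\ref{eq:growth}) holds with $N=2$. The $\Omega$-adic order is a graded valuation on $R$. Choosing $g\notin\Omega R$, we see that it takes the value $1$ on the element $\Omega g^{-\deg\Omega}$ of $D$. The residue ring of its restriction to $D$ is the function skew field of $R/\Omega R$, which is a finitely generated connected graded domain of Gelfand--Kirillov dimension two. Over an algebraically closed field, the function skew field of such a domain is a finitely generated field of transcendence degree one \cite[Theorem~0.1]{AS}. So $R$ has a prime divisor.
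\end{Proof}

The hypothesis on $\k$ in Theorem~\ref{thm:surfaces} is needed. Over any other field there is a nonzero scalar $\mu$ that is not a root of unity. The quantum symmetric algebra on $x,y,z$, with $xy=\mu yx$ and $z$ central, has the $z$-adic prime divisor and is not PI.

\section{Filtered deformations and torus actions}\label{sec:filtered}

In this section $\k$ is again any field of characteristic $p$. Let $A=\bigcup_{n\geq0}A_n$ be a filtered algebra with $A_0=\k$, whose associated graded algebra $\gr A$ is a finitely generated commutative domain of Krull dimension $N\geq1$. We call $A$ a \emph{filtered deformation of dimension $N$}. Its Rees algebra $\widetilde A=\bigoplus_n A_nt^n$ has the graded valuation
$$
\nu(at^n)=n-\deg a ,
$$
and $\gr\widetilde A$ is the commutative domain $S=(\gr A)[t]$, of Krull dimension $N+1$. The function skew field of $\widetilde A$ is the quotient division ring of $A$.

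We shall use the following observation. Suppose that a graded domain has a graded valuation whose associated graded ring is a finitely generated, connected graded, commutative algebra of Krull dimension $N'+1\geq 2$. A suitable Veronese subring of this commutative algebra is generated in degree one, and has a Hilbert polynomial of degree $N'$. The corresponding Veronese subring of the original domain is then generated in degree one and satisfies (\ref{eq:growth}) with $N'$ in place of $N$, and its valuation is admissible. Passing to it does not change the function skew field. Thus parts (i) and (ii) of Theorem~\ref{thm:main} apply to any such domain, and in particular to $\widetilde A$.

\begin{Thm}\label{thm:filtered}
A filtered deformation $A$ of dimension $N$ is PI if either of the following holds:
\begin{itemize}
\item[(i)] $A$ has a PI subalgebra of Gelfand--Kirillov dimension at least $N-1$;
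\item[(ii)] the center of $A$ has Gelfand--Kirillov dimension at least $N-2$.
\end{itemize}
\end{Thm}

\begin{Proof}
We first note that if $T$ is a subalgebra of $A$ and $\gr T\subseteq\gr A$ has transcendence degree $d$, then $\GK T\leq d$. Indeed, choose $N-d$ homogeneous elements of $\gr A$ that are algebraically independent over $\gr T$. Multiplying $\gr(T\cap A_n)$ by the monomials of degree at most $n$ in these elements gives a direct sum, so for some constant $c$,
$$
\binom{n+N-d}{N-d}\dim(T\cap A_n)\leq\dim A_{cn}=O(n^N).
$$
Hence $\dim(T\cap A_n)=O(n^d)$.

(i). Let $T$ be the center of the given PI subalgebra. By Posner's Theorem, that subalgebra lies in a ring that is finite dimensional over the field of fractions of $T$, so $\GK T\geq N-1$. By the first paragraph, $T$ contains $N-1$ elements with algebraically independent symbols. Now apply Theorem~\ref{thm:main}(ii).

(ii). If $N\leq2$, the last statement of Theorem~\ref{thm:main} applies. Otherwise the center contains $N-2$ elements with algebraically independent symbols. Adjoin one element of $A$ whose symbol is transcendental over these, and apply Theorem~\ref{thm:main}(ii).
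\end{Proof}

The case $N=2$ of Theorem~\ref{thm:filtered} is Bell's theorem \cite{Bell}.

Now suppose that $A$ is graded by $\Z^r$, that each $A_n$ is a graded subspace, and that the weights occurring in $A$ generate a group of rank $r$. Such a grading amounts to an action of a split torus, and $N-r$ is the \emph{complexity} of the action. Let $D^0$ be the division ring of fractions $a^{-1}b$ with $a$ and $b$ homogeneous of the same weight. The algebra $A$ need not have any elements of weight zero other than scalars, so $D^0$ need not be the quotient ring of a subalgebra of $A$. For this reason we use Theorem~\ref{thm:main} in its graded form.

\begin{Thm}\label{thm:torus}
Let $A$ be a filtered deformation of dimension $N$, graded by $\Z^r$ as above. If $D^0$ is PI, or if $N-r\leq2$, then $A$ is PI.
\end{Thm}

\begin{Proof}
The algebras $\widetilde A$ and $S$ are graded by $\Z\times\Z^r$, with weights generating a group of rank $r+1$. Let $s_1,\ldots,s_l$ be nonconstant homogeneous generators of $S$, and let $\lambda_0$ be the sum of their weights. Choose subgroups
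$$
\Z\lambda_0=\Lambda_1\subset\Lambda_2\subset\cdots\subset\Lambda_{r+1}=\Z^{r+1},
$$
with $\Lambda_i$ of rank $i$. Let $\widetilde A_i\subseteq\widetilde A$ and $S_i\subseteq S$ be the sums of the components with weights in $\Lambda_i$, graded by the first coordinate. Then $\gr\widetilde A_i=S_i$. The algebra $S_i$ is finitely generated, being the ring of invariants of a diagonalizable group scheme acting on $S$.

Any nonzero homogeneous element of $S$ can be multiplied by a monomial in $s_1,\ldots,s_l$ so that its weight becomes a multiple of $\lambda_0$. Therefore the field of fractions of $S_i$ contains every homogeneous fraction of $S$ with weight in $\Lambda_i$. It follows that $S_i$ has Krull dimension $N_i+1$, where
$$
N_i=N-r+i-1 .
$$
Let $D_i$ be the function skew field of $\widetilde A_i$. Then $D_1\subseteq D^0$, we have $D_1\subseteq D_2\subseteq\cdots\subseteq D_{r+1}$ with compatible valuations, and $D_{r+1}$ is the quotient division ring of $A$.

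We claim that the center of $D_i$ contains $N_i$ elements with algebraically independent symbols. Consider first $i=1$. If $N_1=0$, there is nothing to prove. If $N_1$ is $1$ or $2$, the claim is Theorem~\ref{thm:main}(i). If $D^0$ is PI, then $D_1$ is finite dimensional over its center. Every symbol of $D_1$ is then algebraic over the field generated by the symbols of the center, and the symbols of $D_1$ generate a field of transcendence degree $N_1$. This proves the claim for $i=1$.

If the claim holds for some $i\leq r$, then $D_{i+1}$ contains $N_{i+1}-1$ commuting elements with algebraically independent symbols. Theorem~\ref{thm:main}(i) then gives the claim for $i+1$. Finally, Theorem~\ref{thm:main}(ii) shows that $D_{r+1}$ is finite dimensional over its center.
\end{Proof}

In dimension three, these theorems leave little room for a counterexample.

\begin{Cor}\label{cor:three}
A filtered deformation $A$ of dimension three is PI in each of the following cases:
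\begin{itemize}
\item[(i)] $A$ has a nontrivial $\Z$-grading for which each $A_n$ is a graded subspace;
\item[(ii)] $A$ has a normal element that is not a scalar;
\item[(iii)] $A_1\neq\k$.
\end{itemize}
\end{Cor}

\begin{Proof}
Case (i) is Theorem~\ref{thm:torus}. In the other cases we produce a central element of positive degree and apply Theorem~\ref{thm:filtered}(ii). Choose $n$ such that the finite dimensional space $A_n$ generates $A$.

(ii). Let $f$ be normal, with $fa=\sigma(a)f$ for all $a\in A$. Since $\gr A$ is a commutative domain, $\sigma$ preserves the filtration and induces the identity on $\gr A$. So $\sigma$ is unipotent on $A_n$, and $\sigma^q=1$ for some power $q$ of $p$. Then $f^q$ is central.

(iii). Let $y\in A_1\setminus\k$. The derivations $\ad(y^{p^i})=(\ad y)^{p^i}$ preserve $A_n$ and are determined by their restrictions to it. They are therefore linearly dependent, so some nonzero linear combination of the elements $y^{p^i}$ is central.
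\end{Proof}

\end{document}
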